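\documentclass[11pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SL}{\widetilde{SL}(2,\mathbb R)}
\newcommand{\eps}{\varepsilon}

\title[Closed relative equilibria of the Legendrian mKdV flow]
{Closed Relative Equilibria of the Legendrian mKdV Flow:\\
a short proof in the noncompact Sasakian 3-space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kobayashi's two theorems on closed
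Legendrian curves that move rigidly under the Hamiltonian flow of horizontal
length, in the Heisenberg group and in the universal cover of the real special
linear group. The area function is written with an integrand that is visibly
monotone in the wave speed. One explicit formula produces the rotating curves
and their embedded tori in both spaces. The curves moved by boosts are found
by integrating a total derivative, with no elliptic integrals of the third
kind. As a supplement we show that the turning angle increases strictly along
the whole zero-area graph, which answers a question of Kobayashi.
\end{abstract}

\maketitle

\section{Introduction}

When a plane curve moves with normal speed $k_s$, its curvature $k$ obeys the
focusing modified Korteweg--de Vries (mKdV) equation \cite{GP}. Calini, Ivey,
and Musso~\cite{CIM} found the same equation for Legendrian curves in the
$3$-sphere, where the motion is the Hamiltonian flow of horizontal length.
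Kobayashi~\cite{K} extended this flow to all Sasakian $3$-space forms. In the
Heisenberg group $H^1$ and in $\SL$ he studied its closed \emph{relative
equilibria}, the closed Legendrian curves that the flow merely displaces by
ambient isometries. We give a simpler proof of his two main theorems.

The two spaces fiber over the Euclidean plane and the hyperbolic plane
$\mathbb H^2(-4)$. The curvature of a Legendrian curve is the geodesic
curvature of its projection, and for a relative equilibrium it solves
\begin{equation}\label{eq:profile}
 w''+\tfrac12w^3+\nu w=c
\end{equation}
with constants $\nu$ and $c$. Up to sign, a nonconstant periodic solution is
$b\,w(bs)$, where $b>0$ is the \emph{curvature scale} and the \emph{profile}
$w$ has maximum $1$ and minimum $r\in[-1,1)$. The first integral of the
profile is the quartic equation
\begin{equation}\label{eq:quartic}
 w'^2=\tfrac14(w-r)(1-w)\,Q(w),\qquad Q(x)=x^2+(1+r)x+1+r+r^2+4\nu .
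\end{equation}
The \emph{admissible region} $\mathcal A$ consists of the pairs $(r,\nu)$ with
$-1\le r\le1$ and $Q>0$ on $[r,1]$. If $L$ is the least period of $w$, the
turning angle and the area function are
\[
 \Theta(r,\nu)=\int_0^L w\,du,\qquad
 \mathcal B(r,\nu)=\int_0^L\bigl(\tfrac12w^2+\nu\bigr)\,du .
\]
They extend by continuity to the small-amplitude limit $r=1$. Let
$m_*\in(0,1)$ be the solution of $2\mathbb E(m)=\mathbb K(m)$. The
\emph{figure-eight} is the plane curve with curvature
$2\sqrt{m_*}\cn(u;m_*)$, up to similarity.

\begin{maintheorem}[The Heisenberg group {\cite[Theorem 1]{K}}]\label{thm:H}
\mbox{}
\begin{enumerate}
\item There is a real analytic function $\nu_B$ on $[-1,1]$ such that
$\mathcal B$ vanishes in $\mathcal A$ exactly where $\nu=\nu_B(r)$. This graph
leads from the figure-eight, where $r=-1$ and $\Theta=0$, to the
small-amplitude limit, where $r=1$ and $\Theta=2\pi$.
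\item Given coprime integers $0<p<n$, some closed Legendrian curve in $H^1$
consists of $n$ curvature periods, each with turning angle $2\pi p/n$, and is
rotated about the $z$-axis by the flow.
\item If a closed relative equilibrium in $H^1$ has nonconstant curvature,
then the two extreme values of the curvature are the only real roots of its
quartic. If it is moved by lifted translations, it is the lift of the
figure-eight, up to scaling and rigid motion.
\item The angle $\Theta^*=\Theta(0,\nu_B(0))$ is less than
$4\pi(1-1/\sqrt3)$. Whenever $2\pi p/n\ge\Theta^*$, and in particular whenever
$p/n\ge2-2/\sqrt3$, one can choose the curve in \textup{(2)} so that its orbit
under the rotations about the $z$-axis is an embedded torus.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[The special linear group {\cite[Theorem 2]{K}}]\label{thm:S}
\mbox{}
\begin{enumerate}
\item Let $0<m<1$ and $\omega>0$. The curve in $\mathbb H^2(-4)$ with
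curvature $2\sqrt m\,\omega\cn(\omega s;m)$ is closed if and only if $m>m_*$
and $\omega=\omega_m$, where $m\mapsto\omega_m$ is a real analytic function
from $(m_*,1)$ to $(2,\infty)$. The closed curve consists of an arc and its
mirror image, and it has signed area zero. Its horizontal lift to $\SL$ is
closed and is moved by boosts, with no return at any nonzero time.
\item Given coprime integers $0<p<n$, there is $b_0>0$ with the following
property. At each curvature scale $b>b_0$, some closed Legendrian curve in
$\SL$ consists of $n$ curvature periods, each with turning angle $2\pi p/n$,
and is moved by an elliptic one-parameter group. If $2\pi p/n>\Theta^*$, one
can choose it so that its orbit under the lifted rotations that fix the
central fiber pointwise is an embedded torus.
\end{enumerate}
\end{maintheorem}

The proof rests on three computations.

The first is formula \eqref{eq:B}, which writes the integrand of $\mathcal B$
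as $\sqrt Q$ minus a sum of two squares divided by $\sqrt Q$. Only $Q$ depends
on $\nu$, so $\mathcal B$ is monotone at sight, and one evaluation locates its
zero (Lemma~\ref{lem:graph}). This gives the graph, the absence of further
real roots, the sign of $c$, the bound on $\Theta^*$, and the uniqueness of
$m_*$. In \cite{K} each of these has its own argument.

The second is formula \eqref{eq:rot} for the rotating curves, valid for every
base curvature $-\eps\le0$ and also where the curve meets the axis. Closure and
embeddedness are read off from it once for both spaces
(Proposition~\ref{prop:rot}). No momentum maps are needed.

The third is the identity \eqref{eq:dF}, which says that the boost displacement
over one period has a derivative in $\eps$ with the sign of a linear function
(Lemma~\ref{lem:F}). It replaces the reduction to an elliptic integral of the
third kind, the differentiation formula for that integral, and the asymptotic
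analysis in \cite{K}.

\medskip\noindent\emph{Related work.}
From \cite{K} we keep the normalization, the closing functions, and the
general plan: solve the area condition first, vary the turning angle, perturb
from the flat case, and compare heights on the meridian. No result of that
paper is used. The Killing field of an elastic curve is due to Langer and
Singer~\cite{LS}. That a planar area-constrained elastica can be written down
from its curvature goes back to L\'evy~\cite{Levy}; see also \cite{ACCG}. The
cubic equation \eqref{eq:cubic} comes from the Miura transformation.
Heller~\cite[Lemma~1]{Heller} uses it to integrate constrained elastica by
Weierstrass functions, and obtains closing conditions and a uniqueness
statement for closed wavelike curves. The closing integral of
Lemma~\ref{lem:cn} appears in M\"uller and Spener~\cite[Proposition~3.4]{MS}.
Identity \eqref{eq:dF} is a case of the classical formula for the differential
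of the quasimomentum of the Lam\'e operator. After a change of variables it is
equivalent to the differential equation that Kobayashi derives for the
integral of the third kind.

\medskip\noindent\emph{Notation.}
A prime denotes the derivative in arclength. Tangent planes of the base are
complex lines, so that $iV$ is $V$ turned through $+\pi/2$. The Jacobi
functions $\cn$, $\dn$ and the complete integrals $\mathbb K$, $\mathbb E$ are
taken with parameter $m$.

\section{The models and their Killing fields}

\subsection{Coordinates and the length flow}

For $\eps\ge0$ put $\Lambda=1-\eps|\zeta|^2/4$. The surface
$\Sigma_\eps=\{\zeta\in\mathbb C:\Lambda>0\}$ with the metric
$|d\zeta|^2/\Lambda^2$ is complete and has curvature $-\eps$. The Sasakian
space form over it is $M_\eps=\Sigma_\eps\times\mathbb R$, with contact form
\[
 \eta=dz+\Lambda^{-1}\Im(\bar\zeta\,d\zeta),\qquad d\eta=2\,dA,
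\]
and Reeb field $\xi=\partial_z$. These are the standard coordinates on
$H^1=M_0$ and $\SL=M_4$. An arclength-parametrized Legendrian curve
$\gamma=(\beta,z)$ with curvature $k$ is a solution of
\begin{equation}\label{eq:frenet}
 \beta'=\Lambda e^{i\theta},\qquad
 z'=-\Im(\bar\beta e^{i\theta}),\qquad
 \theta'=k+\tfrac\eps2z' .
\end{equation}
The last equation is the formula for geodesic curvature in a conformal metric.
By Stokes' theorem, a closed curve $\beta$ has a closed lift exactly when its
signed area is zero.

For $\eps=4/b^2$, the map $(\zeta,z)\mapsto(\zeta/b,z/b^2)$ takes $M_\eps$ to
$M_4$ and turns the curvature $w(u)$ into $b\,w(bs)$. We may therefore fix the
scale of the curve and vary $\eps$ instead.

The flow acts on closed Legendrian curves modulo reparametrization and Reeb
translation. By Cartan's formula, the normal component $\chi$ and the Reeb
component $\sigma$ of a Legendrian variation satisfy $\sigma'=2\chi$, so
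$\chi$ determines the variation on the quotient. The symplectic form of
\cite{CIM,K} is $\frac14\oint\sigma\tilde\sigma'\,ds$, and the variation of
length is $-\oint k\chi\,ds=\frac12\oint\sigma k'\,ds$. Hence the Hamiltonian
field of length is the variation with $\chi=k'$.

\subsection{Relative equilibria}

The infinitesimal automorphisms of $M_\eps$ are the lifts $Y^h+f\xi$ of the
Killing fields $Y$ of $\Sigma_\eps$, where $Y^h$ is horizontal and
$df=-2\iota_YdA$. Thus the flow moves a closed Legendrian curve by a lift of
$Y$ exactly when the normal component of $Y$ along $\beta$ is $k'$.

\begin{lemma}[The Killing field of a profile]\label{lem:killing}
Let $\beta$ be a unit-speed curve in $\Sigma_\eps$ with nonconstant curvature
$w$. A Killing field $Y$ with normal component $w'$ along $\beta$ exists if and
only if $w$ solves \eqref{eq:profile} for some $\nu$ and $c$. Along $\beta$ one
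then has $Y=W\beta'$ and $\nabla Y=i\psi$, where
\begin{equation}\label{eq:W}
 W=\tfrac12w^2+\nu+\eps+iw',\qquad \psi=c+\eps w .
\end{equation}
These functions satisfy
\begin{equation}\label{eq:transport}
 W'=i(\psi-wW),\qquad \psi'=\eps\Im W,
\end{equation}
and $\mathcal I=\psi^2-\eps|W|^2$ is constant. If $\mathcal I<0$, then $Y$
generates boosts.
\end{lemma}

\begin{proof}
For any Killing field, the Killing equation and the Ricci identity give
$\nabla_VY=i\psi V$ and $d\psi(V)=\eps\langle Y,iV\rangle$ with a real function
$\psi$. So $\psi^2-\eps|Y|^2$ is constant on $\Sigma_\eps$, and writing
$Y=W\beta'$ along the curve yields \eqref{eq:transport}. The Killing fields
form a three-dimensional space, and each is determined by $(Y,\psi)$ at one
point. Hence every solution of the linear system \eqref{eq:transport} comes
from a Killing field.

Now impose $\Im W=w'$. The real part of the first equation and the second
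equation integrate to \eqref{eq:W}, and the imaginary part of the first becomes
\eqref{eq:profile}. Finally, if $\mathcal I<0$ then $|Y|$ has a positive lower
bound on $\Sigma_\eps$, so $Y$ is neither elliptic nor parabolic.
\end{proof}

\section{Closing conditions and swept surfaces}

\subsection{The zero-area graph}

A solution of \eqref{eq:profile} satisfies
$w'^2=-\frac14w^4-\nu w^2+2cw+\text{const}$. The extreme values of a
nonconstant periodic solution are simple roots of this quartic, because a
multiple root is an equilibrium. So the profiles correspond to the admissible
pairs with $r<1$. We take $w(0)=1$. Then $w$ is even and $w'<0$ on $(0,L/2)$.

Put
\[
 a=\frac{1+r}2,\qquad h=\frac{1-r}2,\qquad D=4\nu+2a^2+h^2 .
\]
Then $(x-r)(1-x)=h^2-(x-a)^2$, and comparing coefficients in
\eqref{eq:quartic} gives
\begin{equation}\label{eq:Qc}
 Q(x)=(x+a)^2+D,\qquad 4c=a(h^2+D).
\end{equation}
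On a half-period substitute $w=x=a+h\cos\phi$, so that $du=2\,d\phi/\sqrt Q$.
Since $h^2\sin^2\phi=h^2-(x-a)^2$, we have
$2x^2+4\nu=Q-4a^2-h^2\sin^2\phi$. Therefore
\begin{equation}\label{eq:B}
 \mathcal B=\int_0^\pi\Bigl(\sqrt Q-\frac{4a^2+h^2\sin^2\phi}{\sqrt Q}\Bigr)d\phi,
 \qquad
 \Theta=4\int_0^\pi\frac{x}{\sqrt Q}\,d\phi .
\end{equation}
Both integrals are real analytic on a neighborhood of $\mathcal A$, including
the edges $r=\pm1$.

\begin{lemma}[The zero-area graph]\label{lem:graph}
There is a real analytic function $\nu_B$ on $[-1,1]$, with graph in
$\mathcal A$, such that $\mathcal B$ has the sign of $\nu-\nu_B(r)$ throughout
$\mathcal A$. On the graph, $D>0$ for $r<1$, and $c>0$ for $-1<r<1$. The
turning angle there is $0$ at $r=-1$, is $2\pi$ at $r=1$, and is less than
$4\pi(1-1/\sqrt3)$ at $r=0$.
\end{lemma}

\begin{proof}
Fix $r$ and put $y=2a+h\cos\phi$, so that $Q=y^2+D$. The admissible values of
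$D$ are those above $-\min y^2$. The first integrand in \eqref{eq:B} has
positive derivative in $D$, and $\mathcal B\to\infty$ as $D\to\infty$. At $D=0$
this integrand equals
\[
 2h\cos\phi\,\sgn y-\frac{h^2}{|y|}.
\]
Let $r<1$, so that $h>0$. If $y$ has no zero, then
$\mathcal B=-h^2\int_0^\pi d\phi/y<0$ at $D=0$. If $y$ has a zero, then $1/|y|$
is not integrable, and $\mathcal B\to-\infty$ as $D\downarrow0$ by monotone
convergence. In both cases $\mathcal B$ has exactly one zero, and it lies at a
positive $D$. By \eqref{eq:Qc}, $c>0$ there unless $r=-1$. For $r=1$ we have
$\mathcal B=\pi D/\sqrt{4+D}$, so the zero is $D=0$, where $\Theta=2\pi$. The
implicit function theorem shows that $\nu_B$ is analytic.

For $r=-1$ the integrand of $\Theta$ is odd under $\phi\mapsto\pi-\phi$, so
$\Theta=0$. For $r=0$ we have $x=y-\frac12\ge0$ and $\sqrt Q>y$, so
\[
 \Theta^*<\int_0^\pi\Bigl(4-\frac2{1+\frac12\cos\phi}\Bigr)d\phi
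 =4\pi\Bigl(1-\frac1{\sqrt3}\Bigr).\qedhere
\]
\end{proof}

\subsection{The branch $c>0$: rotations in both models}

Take a profile with $c>0$, and take $\eps\ge0$ such that
\[
 \mathcal I=(c+\eps)^2-\eps\bigl(\tfrac12+\nu+\eps\bigr)^2>0 .
\]
Put $\varpi=\sqrt{\mathcal I}$. Since $\psi(0)>0$ and $\psi^2\ge\varpi^2$, we
have $\psi\ge\varpi$ everywhere. Define
\[
 \mathcal B_\eps(r,\nu)=\int_0^L\frac{2c\,\Re W}{\psi+\varpi}\,du .
\]
The substitution $w=a+h\cos\phi$ shows that this is continuous in
$(r,\nu,\eps)$. At $\eps=0$ we have $\psi=\varpi=c$, so
$\mathcal B_0=\mathcal B$.

\begin{proposition}[Closed rotating curves and their tori]\label{prop:rot}
Suppose that $\mathcal B_\eps=0$ and $\Theta=2\pi p/n$, with $p$ and $n$
coprime. Then $M_\eps$ contains a closed Legendrian curve with curvature $w$
and least period $nL$, which the flow moves by the rotations
$(\zeta,z)\mapsto(e^{i\varpi t}\zeta,z)$. If $r\ge0$, these rotations sweep out
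an embedded torus.
\end{proposition}

\begin{proof}
Define $\Lambda$, $z$, $\theta$, $\beta$, with $z(0)=\theta(0)=0$, by
\begin{equation}\label{eq:rot}
 \Lambda=\frac{2\varpi}{\psi+\varpi},\qquad
 z'=-\frac\Lambda\varpi\Re W,\qquad
 \theta'=w+\frac\eps2z',\qquad
 \beta=-\frac{i\Lambda}{\varpi}\,We^{i\theta}.
\end{equation}
We check \eqref{eq:frenet}. Since $\eps|W|^2=\psi^2-\varpi^2$, we have
$1-\eps|\beta|^2/4=\Lambda>0$, in agreement with the earlier meaning of
$\Lambda$. Next,
$\Lambda'/\Lambda+i\theta'=iw-i\eps\overline W/(\psi+\varpi)$, so
\eqref{eq:transport} gives
\[
 \beta'=-\frac{i\Lambda e^{i\theta}}\varpi
 \Bigl(i\psi-\frac{i\eps|W|^2}{\psi+\varpi}\Bigr)=\Lambda e^{i\theta}.
\]
Finally $\bar\beta e^{i\theta}=(\Lambda/\varpi)(w'+i\Re W)$. The imaginary part
of this identity is the remaining equation of \eqref{eq:frenet}, and the real
part gives
\begin{equation}\label{eq:radius}
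 (|\beta|^2)'=2\Lambda^2w'/\varpi .
\end{equation}

As $\mathcal B_\eps=0$, the height $z$ is $L$-periodic. Hence
$\theta(u+L)=\theta(u)+\Theta$ and $\beta(u+L)=e^{i\Theta}\beta(u)$, and the
curve first closes after $n$ periods. Moreover $i\varpi\beta=W\beta'$, so the
rotation field $i\varpi\zeta$ has normal component $w'$. The stated rotations
preserve $\eta$, so they give the flow.

Let $r\ge0$. The swept surface is obtained by revolving the $L$-periodic
meridian $(|\beta|^2,z)$. On $[0,L/2]$ the function
$\Re W=\frac12w^2+\nu+\eps$ is strictly decreasing, so $z'$ has at most one
zero there. Since $z$ is odd and $L$-periodic, $z(0)=z(L/2)=0$. By Rolle's
theorem, $z'$ has its zero in $(0,L/2)$, and $z$ has no zero in that open
interval. Thus $\Re W\ne0$ at the two points where $w'=0$, and $W$ never
vanishes. By \eqref{eq:rot} and \eqref{eq:radius}, the meridian is regular and
misses the axis. The radius $|\beta|$ is even and strictly decreasing on
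$[0,L/2]$. So two points of the meridian share a radius only for parameters
$\pm u$ with $0<u<L/2$, and then their heights are opposite and nonzero. The
meridian is therefore a smooth simple closed curve, and the surface is an
embedded torus.
\end{proof}

\subsection{The branch $c=0$: translations and boosts}\label{sec:cn}

In this subsection $w=2\sqrt m\cn(u;m)$ with $0<m<1$. This function solves
\eqref{eq:profile} with $\nu=1-2m$ and $c=0$, and its period is
$L=4\mathbb K$. It is the profile with parameters $(-1,(1-2m)/(4m))$ at the
scale $2\sqrt m$. Since $\frac12w^2+\nu=2\dn^2u-1$,
\begin{equation}\label{eq:Bm}
 B:=\int_0^L\bigl(\tfrac12w^2+\nu\bigr)du=4(2\mathbb E-\mathbb K)
 =2\sqrt m\;\mathcal B\Bigl(-1,\frac{1-2m}{4m}\Bigr).
\end{equation}
As $m$ increases, $(1-2m)/(4m)$ decreases through the whole admissible interval
$(-\frac14,\infty)$. By Lemma~\ref{lem:graph}, $m_*$ exists and is unique, and
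$B$ has the sign of $m_*-m$.

Write $W=Z+\eps$, where $Z=\frac12w^2+\nu+iw'$ does not depend on $\eps$. Then
$Z'=-iwZ$ and $Z(0)=1$. Hence $|Z|=1$ and $w^2=Z+Z^{-1}-2\nu$. It follows that
\begin{equation}\label{eq:cubic}
 Z'^2=-w^2Z^2=q(-Z),\qquad q(t)=t(t^2+2\nu t+1),
\end{equation}
and that $\mathcal I=\eps^2w^2-\eps|Z+\eps|^2=-q(\eps)$. Since $|\nu|<1$, we
have $q(\eps)>0$ for $\eps>0$. Thus $W$ never vanishes, and the field $Y$ of
Lemma~\ref{lem:killing} generates translations if $\eps=0$ and boosts if
$\eps>0$. Put
\[
 F(\eps)=\int_0^L\frac{du}{W}.
\]
This number is real, because $W(-u)=\overline{W(u)}$. At $\eps=0$ we have
$1/W=\overline Z$, so $F(0)=B$.

\begin{lemma}[Closure and reflection]\label{lem:cn}
The curve $\beta$ in $\Sigma_\eps$ with curvature $w$ is closed if and only if
$F(\eps)=0$. In that case it consists of an arc and its mirror image, and it
has signed area zero. Its lift is a closed relative equilibrium generated by a
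lift of $Y$, and does not return at any nonzero time.
\end{lemma}

\begin{proof}
Choose a conformal coordinate $\tau$, mapping $\Sigma_\eps$ onto $\mathbb C$ or
onto a horizontal strip, in which $Y$ generates $\tau\mapsto\tau+t$. For a
boost, $\tau$ is a real multiple of the logarithm of a half-plane coordinate.
The equation $Y=W\beta'$ now reads $\beta'=1/W$. Hence
$\beta(u+L)=\beta(u)+F(\eps)$, which proves the first claim.

Suppose $F(\eps)=0$. Since $w(u+L/2)=-w(u)$, there is an orientation-reversing
isometry $S$ with $\beta(u+L/2)=S\beta(u)$. Then $S^2$ fixes $\beta$ pointwise,
so it is the identity, and $S$ is a reflection. It reverses signed areas but
only reparametrizes $\beta$. So the signed area is zero and the lift closes.
By Lemma~\ref{lem:killing} the flow moves it by a lift of $Y$. The maximum of
$\Re\tau$ on the moving curve grows at unit speed, which excludes a return.
\end{proof}

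\begin{lemma}[Zeros of the boost displacement]\label{lem:F}
If $m\le m_*$, then $F$ has no positive zero. If $m>m_*$, it has exactly one
positive zero $\eps_m$. This zero is less than $1$ and is real analytic in $m$.
\end{lemma}

\begin{proof}
Write $q_0=q(\eps)$ and $q_1=\partial_\eps q(\eps)$. By \eqref{eq:cubic},
\[
 W'^2=q(\eps-W)=q_0-q_1W+q_2W^2-W^3,\qquad
 W''=-\tfrac12q_1+q_2W-\tfrac32W^2,
\]
with a constant $q_2$. Therefore, for $\eps>0$,
\[
 \Bigl(\frac{W'}{W}\Bigr)'+\frac W2=\frac{q_1}{2W}-\frac{q_0}{W^2}
 =\sqrt{q_0}\,\frac{\partial}{\partial\eps}\frac{\sqrt{q_0}}{W}.
\]
Integrating over one period, we find that $\Delta=\sqrt{q_0}\,F$ satisfies
\begin{equation}\label{eq:dF}
 \frac{d\Delta}{d\eps}=\frac{B+\eps L}{2\sqrt{q(\eps)}},\qquad \Delta(0)=0 .
\end{equation}
If $m\le m_*$, then $B\ge0$, so $\Delta>0$ for all $\eps>0$. If $m>m_*$, then
$B<0$, so $\Delta$ decreases until $\eps=-B/L$ and has positive derivative
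afterwards. At $\eps=1$ we have $\Re W\ge\nu+1>0$, hence $\Delta(1)>0$. So
there is exactly one positive zero, it lies in $(0,1)$, and it is simple. As
$F$ is analytic in $(m,\eps)$, the implicit function theorem completes the
proof.
\end{proof}

\subsection{Closed relative equilibria in the Heisenberg group}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Part (1) is Lemma~\ref{lem:graph}. The endpoint $r=-1$ is the figure-eight by
\eqref{eq:Bm}.

By the intermediate value theorem, $\Theta=2\pi p/n$ at a point of the graph
with $-1<r<1$. If $2\pi p/n\ge\Theta^*$, we can take $r\ge0$. Since $c>0$
there, Proposition~\ref{prop:rot} applies with $\eps=0$. Together with the
bound on $\Theta^*$ in Lemma~\ref{lem:graph}, this gives (2) and (4).

For (3), let $(\beta,z)$ be a closed relative equilibrium with nonconstant
curvature $k$. By Lemma~\ref{lem:killing}, $k$ solves \eqref{eq:profile}, and
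the generator projects to $Y=Y_0+ic\zeta$ with a constant $Y_0$. Hence
\[
 \oint\bigl(\tfrac12k^2+\nu\bigr)ds=\oint\langle Y,d\beta\rangle
 =c\oint\Im(\bar\beta\,d\beta)=-c\oint dz=0 .
\]
The profile of $k$ thus has $\mathcal B=0$. Lemma~\ref{lem:graph} gives $D>0$,
so $Q$ has no real root. If $Y$ is a translation, then $c=0$, and the same
lemma forces $r=-1$. By \eqref{eq:Bm}, $k$ is then $2\sqrt{m_*}\cn(u;m_*)$ up
to scale and a shift of $u$. The curvature determines the Legendrian curve up
to rigid motion, so the curve is the lift of the figure-eight. That lift is
indeed a closed relative equilibrium moved by translations, by
Lemma~\ref{lem:cn} and $F(0)=B=0$.
\end{proof}

\subsection{Closed relative equilibria in the special linear group}

We use the Poincar\'e--Miranda theorem \cite{Kulpa}: two continuous functions
on a rectangle have a common zero if one is negative on the left side and
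positive on the right, and the other is negative on the bottom and positive on
the top.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The curvature $2\sqrt m\,\omega\cn(\omega s;m)$ in $M_4$ corresponds to
$2\sqrt m\cn(u;m)$ in $M_\eps$ with $\eps=4/\omega^2$. So (1) follows from
Lemmas~\ref{lem:cn} and~\ref{lem:F}, with $\omega_m=2/\sqrt{\eps_m}>2$.

For (2), put $\Theta_0=2\pi p/n$. Choose $-1<r_-<r_+<1$ so that, on the
zero-area graph, $\Theta<\Theta_0$ at $r_-$ and $\Theta>\Theta_0$ at $r_+$. If
$\Theta_0>\Theta^*$, take $r_-=0$. The set
\[
 R=\{(r,\nu):r_-\le r\le r_+,\ |\nu-\nu_B(r)|\le\delta\}
\]
is a rectangle in the coordinates $(r,\nu-\nu_B(r))$. For small $\delta>0$ we
have $D>0$ on $R$, hence $R\subset\mathcal A$ and $c>0$ on $R$. Also
$\Theta-\Theta_0$ is negative on the left side and positive on the right. By
Lemma~\ref{lem:graph}, $\mathcal B$ is negative on the bottom and positive on
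the top. By compactness, for all small $\eps>0$ we have $\mathcal I>0$ on $R$,
and $\mathcal B_\eps$ has these same signs on the bottom and top. So some point
of $R$ has $\Theta=\Theta_0$ and $\mathcal B_\eps=0$.
Proposition~\ref{prop:rot} gives the closed curve in $M_\eps$, and the embedded
torus when $r_-=0$. Rescaling to $M_4$ with $b=2/\sqrt\eps$ yields (2) for all
large $b$.
\end{proof}

\section{Monotonicity of the turning angle}

Both theorems are now proved. We add one statement that was not needed for
them. Kobayashi showed by interval arithmetic that $\Theta$ increases along
the zero-area graph for $r\ge-\frac12$, and asked about the remaining part.

\begin{proposition}[Each angle occurs once]
The function $r\mapsto\Theta(r,\nu_B(r))$ has positive derivative on $(-1,1)$.
\end{proposition}

\begin{proof}
In view of the endpoint values, it suffices to show that the derivative never
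vanishes. Rescale the profiles along the graph to have period $1$, keeping the
names $w$, $\nu$, and $c>0$. Write a dot for $\partial_r$ and
$\langle\,\cdot\,\rangle$ for the mean over a period. With
$f=\frac12w^2+\nu$ and a constant $\alpha$,
\[
 w''=c-wf,\qquad w'^2+f^2=\alpha+2cw,\qquad f''=\alpha+3cw-(f+w^2)f .
\]
Here $\langle w\rangle=\Theta$ and $\langle f\rangle=0$. The means of the first
and third equations give $\langle wf\rangle=c$ and
$3\langle f^2\rangle=\alpha+3c\Theta$. Suppose that
$\dot\Theta=\langle\dot w\rangle=0$ at some $r$. We show that $\dot\alpha$,
$\dot\nu$, and $\dot c$ all vanish there.

First, $\langle w'\dot w'\rangle=-\langle w''\dot w\rangle
=\langle f\dot f\rangle$. Differentiating the first integral and the formula
for $\langle f^2\rangle$ therefore gives
$4\langle f\dot f\rangle=\dot\alpha+2\dot c\,\Theta$ and
$6\langle f\dot f\rangle=\dot\alpha+3\dot c\,\Theta$. Hence $\dot\alpha=0$.

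Second, $\dot w''=\dot c-(f+w^2)\dot w-\dot\nu w$, and
$\langle w\dot w\rangle=-\dot\nu$ because $\langle\dot f\rangle=0$. The
equality $\langle f\dot w''\rangle=\langle f''\dot w\rangle$ thus reduces to
$-c\dot\nu=-3c\dot\nu$. Hence $\dot\nu=0$.

Third, $Z=f+iw'$ satisfies $Z'=i(c-wZ)$, $2cw=Z\overline Z-\alpha$, and
$w^2=Z+\overline Z-2\nu$. Consequently
\[
 Z'^2=-Z^3+2\nu Z^2-\alpha Z-c^2,\qquad Z''=-\tfrac32Z^2+2\nu Z-\tfrac12\alpha .
\]
Differentiating in $r$ gives $Z'\dot Z'-Z''\dot Z=-c\dot c$ and
$\dot Z''=(2\nu-3Z)\dot Z$. Since $\langle\dot Z\rangle=0$, the mean of the
latter equation gives $\langle Z\dot Z\rangle=0$. Then
$\langle Z''\dot Z\rangle=\langle Z\dot Z''\rangle$ equals both
$-\frac32\langle Z^2\dot Z\rangle$ and $-3\langle Z^2\dot Z\rangle$, so it
vanishes. The mean of the former equation now gives
$c\dot c=2\langle Z''\dot Z\rangle=0$.

The extreme values of $w$ are simple roots of
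$\alpha+2cx-(\frac12x^2+\nu)^2$, so their $r$-derivatives vanish as well. This
is impossible, since their ratio is $r$.
\end{proof}

\subsection*{Scope and outlook}
As in \cite{K}, the threshold $b_0$ comes from compactness and is not explicit.
We have not studied rotating curves in $\SL$ at small curvature scales, or
closed curves moved by boosts with $c\ne0$.

\end{document}
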